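\documentclass[envcountsame,runningheads]{llncs}
\usepackage{amsmath,amssymb}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Sig}{\Sigma}
\newcommand{\sig}{\sigma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Fix}{\mathrm{Fix}}

\title{Syntactic complexity of regular ideals\\ by direct counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Syntactic Complexity of Regular Ideals by Direct Counting}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The syntactic complexity of a regular language counts the transformations that
non-empty words induce on the $n$ states of its minimal deterministic automaton.
Brzozowski, Szyku{\l}a and Ye showed that its maximum is $n^{n-1}$ for right
ideals, $n^{n-1}+n-1$ for left ideals, and $n^{n-2}+(n-2)2^{n-2}+1$ for
two-sided ideals, and likewise for prefix-, suffix-, and factor-closed
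languages. Their proofs of the last two bounds use injections defined in five
and eight cases. We replace both injections by one short count. The count gives
a strict inequality, so it also shows that the largest semigroups are unique.
We include the witnesses and the least alphabet sizes for every $n$.
\end{abstract}

\section{Introduction}

The notions used informally here are defined in Section~\ref{sec:prelim}.

A regular language has two canonical finite descriptions, its minimal
deterministic finite automaton (DFA) and its syntactic semigroup. Their sizes
are the \emph{state complexity} and the \emph{syntactic complexity} of the
language. If the former is $n$, the latter can be as large as $n^n$. We ask how
large it can be for \emph{right}, \emph{left}, and \emph{two-sided ideals}, the
languages closed under extending a word on the right, on the left, and on both
sides.

Brzozowski and Ye~\cite{BrYe11} showed in 2011 that the answer for right ideals
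is $n^{n-1}$. They also constructed left and two-sided ideals of syntactic
complexities
\[
\lambda(n)=n^{n-1}+n-1
\qquad\text{and}\qquad
\tau(n)=n^{n-2}+(n-2)2^{n-2}+1 .
\]
The matching upper bounds were presented by Brzozowski and
Szyku{\l}a~\cite{BrSz14} and proved in full by Brzozowski, Szyku{\l}a and
Ye~\cite{BSY18}, who also showed that the largest semigroups are unique and
found the least alphabet sizes. Their proof, the only one known to us, maps the
transition semigroup of an arbitrary ideal injectively into that of the witness.
The injection has five cases for left ideals and eight for two-sided ideals.
Each case must be inverted and separated from all the others, and uniqueness
needs a further construction. The same method was applied to suffix-free and
bifix-free languages~\cite{BrSz15,SzWi16}.

Our proof needs no injection. As in~\cite{BSY18}, we order the states by
inclusion of their languages. If this order has only the relations forced by the
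type of the ideal, then every transformation belongs to the semigroup of the
witness; this easy case is also taken from~\cite{BSY18}. The new step handles
all other orders at once. We keep \emph{one} additional relation $p\prec q$,
discard the other additional relations, and compare images in a linear extension
of the order. That one relation excludes nearly half of the transformations, and
the number that remain is already below the bound. This takes a count of a few
lines (Lemma~\ref{lem:count}) and an estimate of the resulting sum
(Lemma~\ref{lem:sum}), which is an induction together with five rows of
arithmetic.

The inclusion order is standard in the theory of ordered automata; see
Kl\'{\i}ma and Pol\'ak~\cite{KlPo17}. Order-preserving transformations were also
used by Brzozowski and Li~\cite{BrLi11} for star-free languages and by
Sinnamon~\cite{Sin18} for suffix-convex languages. Our witnesses are those
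of~\cite{BrYe11,BSY18}, up to the choice of generators, and we bound the number
of generators by the usual argument with ranks.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:basic} proves
the lemmas shared by the three classes.
Sections~\ref{sec:right}--\ref{sec:2sided} derive the theorems for right, left,
and two-sided ideals, and Section~\ref{sec:conclusions} has closing remarks.

\section{Preliminaries}\label{sec:prelim}

Let $\Sig$ be a finite non-empty alphabet. A non-empty language
$L\subseteq\Sig^*$ is a \emph{right ideal} if $L=L\Sig^*$, a \emph{left ideal}
if $L=\Sig^*L$, and a \emph{two-sided ideal} if it is both, that is, if
$L=\Sig^*L\Sig^*$. A language is \emph{prefix-closed} (\emph{suffix-closed},
\emph{factor-closed}) if it contains all prefixes (suffixes, factors) of its
words.

Put $Q_n=\{0,\dots,n-1\}$. A \emph{transformation} is a map
$t\colon Q_n\to Q_n$. We write $qt$ for the image of $q$, compose from left to
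right, and sometimes give $t$ as the list $[0t,\dots,(n-1)t]$. The \emph{rank}
of $t$ is the size of its image; the rank of a product is at most that of each
factor. The identity is $\one$. The transformation $(P\to q)$ sends the set $P$
to $q$ and fixes everything else, and $(p\to q)$ stands for $(\{p\}\to q)$.
Generation always means generation as a semigroup, so the empty product is not
allowed. We use one classical fact~\cite[Chapter~3]{GaMa09}.

\begin{proposition}\label{prop:full}
The semigroup of all transformations of a set of $m\ge1$ elements has a
generating set of size $\min(m,3)$.
\end{proposition}

Consider a DFA with state set $Q_n$ that accepts $L$, and let $K_q$ be the
language accepted from state $q$. The DFA is \emph{minimal} if all states are
reachable and the $K_q$ are distinct. In that case the $K_q$ are exactly the
\emph{quotients} $w^{-1}L=\{x\mid wx\in L\}$, and $n$ is the state complexity
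$\kappa(L)$. The transformations induced by non-empty words form the
\emph{transition semigroup}. For the minimal DFA of $L$ we denote it by $T_n$.
It is isomorphic to the syntactic semigroup of $L$~\cite{Pin97}, so the
syntactic complexity is $\sig(L)=|T_n|$.

If $n=1$, then $\sig(L)=1$ over every alphabet, and the ideal $\Sig^*$ meets the
bounds $n^{n-1}=\lambda(n)=1$. \emph{In all lemmas, definitions, and proofs
below, $n\ge2$.} The prefix-, suffix-, and factor-closed languages with $n\ge2$
quotients are precisely the complements of the right, left, and two-sided ideals
with $n$ quotients. Complementation does not change the transitions of the
minimal DFA, so we need only treat ideals. Finally, a bound met over one
alphabet is met over every larger one, since new letters can act like an old
one.

\section{Syntactic Complexity of Languages with Ordered Quotients}
\label{sec:basic}

For states of a minimal DFA, write $p\preceq q$ if $K_p\subseteq K_q$, and
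$p\prec q$ if also $p\ne q$. This is a partial order. If $w$ induces $t$, then
$K_{qt}=w^{-1}K_q$. Hence every $t\in T_n$ \emph{preserves} the order:
$p\preceq q$ implies $pt\preceq qt$.

If $L$ is a right ideal, then $w^{-1}L=\Sig^*$ for $w\in L$. The state accepting
$\Sig^*$ is the greatest state and is fixed by all of $T_n$. We call it $n-1$.

If $L$ is a left ideal, then $L\subseteq w^{-1}L$ for all $w$, so the initial
state is the least state. In this case we number the states along a linear
extension of $\preceq$, so that $p\preceq q$ implies $p\le q$. The initial state
is then $0$, and
\begin{equation}\label{eq:mono}
p\preceq q \quad\text{implies}\quad pt\le qt \qquad\text{for all } t\in T_n .
\end{equation}
For a two-sided ideal the two conventions agree.

The next two lemmas contain all the work behind the upper bounds. For $m\ge2$,
let
\[
B(n,m)=\sum_{k=1}^{n}\binom{k+1}{2}k^{m-2}.
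\]

\begin{lemma}[One Comparable Pair]\label{lem:count}
Let $L$ be a left ideal with $n$ quotients, and let $M$ be a set of $m$ non-zero
states such that all of $T_n$ fixes every state outside $M\cup\{0\}$. If
$p\prec q$ for some $p,q\in M$, then $|T_n|\le B(n,m)$.
\end{lemma}
\begin{proof}
For $1\le k\le n$, we count the $t\in T_n$ with $0t=n-k$. Since $0$ is the least
state, \eqref{eq:mono} shows that all values of $t$ lie in the $k$-element set
$\{n-k,\dots,n-1\}$. It also shows that $pt\le qt$. So there are at most
$\binom{k+1}{2}$ choices for the pair $(pt,qt)$, and at most $k$ choices for the
image of each of the other $m-2$ states of $M$. These choices determine $t$.
\qed
\end{proof}

\begin{lemma}\label{lem:sum}
We have $B(n,n-1)<\lambda(n)$ for $n\ge3$, and $B(n,n-2)<\tau(n)$ for $n\ge4$.
\end{lemma}
\begin{proof}
Let $m$ be the second argument of $B$, so that $m\ge 2$ and $n$ is $m+1$ or
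$m+2$. Table~\ref{tab:small} covers $m\le6$. For $m\ge7$ we prove the stronger
inequality $B(n,m)\le n^m$. If $1\le k\le m+1$, Bernoulli's inequality gives
\[
\Bigl(1+\frac1k\Bigr)^{m-1}\ge\Bigl(1+\frac{m-1}{6k}\Bigr)^{6}
\ge\Bigl(\frac98\Bigr)^{6}>2 ,
\]
and so $k^m\le\frac k2(k+1)^{m-1}$. Thus $B(k,m)\le k^m$ implies
\[
B(k+1,m)\le \frac k2\,(k+1)^{m-1}+\frac{k+2}{2}\,(k+1)^{m-1}=(k+1)^m .
\]
As $B(1,m)=1$, induction on $k$ completes the proof.
\qed
\end{proof}

\begin{table}[ht]
\caption{Lemma~\ref{lem:sum} for $m\le6$. The listed terms add up to $B(m+2,m)$;
without the last term they add up to $B(m+1,m)$.}\label{tab:small}
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|l|c|c|}
\hline
$m$ & $\binom{k+1}{2}k^{m-2}$ for $1\le k\le m+2$\rule{0pt}{11pt}
 & $B(n,m)<\lambda(n)$ & $B(n,m)<\tau(n)$\\
 & & at $n=m+1$ & at $n=m+2$\\
\hline
2 & 1, 3, 6, 10 & $10<11$ & $20<25$\\
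3 & 1, 6, 18, 40, 75 & $65<67$ & $140<150$\\
4 & 1, 12, 54, 160, 375, 756 & $602<629$ & $1358<1361$\\
5 & 1, 24, 162, 640, 1875, 4536, 9604 & $7238<7781$ & $16842<16968$\\
6 & 1, 48, 486, 2560, 9375, & $106914<117655$ & $254370<262529$\\
  & \quad 27216, 67228, 147456 & & \\
\hline
\end{tabular}
\end{table}

The rest of this section serves the witnesses and the alphabet sizes. For
$Z\subseteq Q_n$, let $\Fix(Z)$ be the semigroup of the $n^{n-|Z|}$
transformations that fix each state of $Z$. We omit braces and write, for
instance, $\Fix(0,n-1)$.

\begin{lemma}[Generators]\label{lem:gen}
Let $Z\subsetneq Q_n$, $m=n-|Z|$, and $g=\min(m,3)+|Z|$.
\begin{enumerate}
\item $\Fix(Z)$ is generated by $g$ transformations.
\item Let $S\supseteq\Fix(Z)$ be a semigroup of transformations whose elements
outside $\Fix(Z)$ all have rank less than $n-1$. Then every generating set of
$S$ contains at least $g$ elements of $\Fix(Z)$.
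\end{enumerate}
\end{lemma}
\begin{proof}
Put $M=Q_n\setminus Z$ and choose $r\in M$.

1. Take the generators of Proposition~\ref{prop:full} for $M$, extended by the
identity on $Z$, and add $(r\to z)$ for each $z\in Z$. Conjugating by
permutations of $M$ gives $(q\to z)$ for all $q\in M$ and $z\in Z$. To obtain
$t\in\Fix(Z)$, first apply $(q\to qt)$ for each $q\in M$ with $qt\in Z$. Then
apply a transformation of $M$ that agrees with $t$ on the rest of $M$.

2. All factors in $S$ of a transformation of rank at least $n-1$ lie in
$\Fix(Z)$. The factors of a permutation are permutations, so at least one
generator is a permutation. If $m\ge3$, at least two are, because the symmetric
group on $M$ is not cyclic.

A transformation $t\in\Fix(Z)$ of rank $n-1$ merges exactly one pair $P$ of
states; call $P\cap Z$ its \emph{type}. Write $t$ as a product of generators.
The first factor that is not a permutation has rank $n-1$ and merges $P\pi$,
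where $\pi$ is the product of the preceding factors, or $\one$ if there are
none. Since $\pi$ is a permutation in $\Fix(Z)$, this factor has the same type
as $t$. Hence each type needs its own generator. The types $\{z\}$ for $z\in Z$
all occur, and so does $\emptyset$ if $m\ge2$. With the permutations, this makes
$g$ generators.
\qed
\end{proof}

Each witness below has state set $Q_n$, initial state $0$, and only one final
state, $n-1$. It is therefore specified by the transformations of its letters.

\begin{remark}\label{rem:min}
Such a DFA is minimal if its states are reachable and its transition semigroup
contains $\Fix(0,n-1)$. Indeed, if $p<q$, then $(q\to n-1)$ lies in
$\Fix(0,n-1)$ and takes $q$, but not $p$, to the final state.
\end{remark}

\section{Right Ideals and Prefix-Closed Languages}\label{sec:right}

For right ideals the upper bound is immediate, and we argue as in~\cite{BrYe11}.

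\begin{definition}[Witness: Right Ideals]\label{def:right}
The letters of $\cW_n$ induce the $\min(n,4)$ generators of $\Fix(n-1)$ given by
Lemma~\ref{lem:gen}.
\end{definition}

\begin{lemma}\label{lem:right}
This $\cW_n$ is the minimal DFA of a right ideal of syntactic complexity
$n^{n-1}$.
\end{lemma}
\begin{proof}
The transition semigroup is $\Fix(n-1)$. State $q$ is reached by $(0\to q)$, so
Remark~\ref{rem:min} applies. No letter leaves the final state, so the language
is a right ideal.
\qed
\end{proof}

\begin{theorem}[Right Ideals and Prefix-Closed Languages]\label{thm:right}
Every right ideal or prefix-closed language $L$ with $\kappa(L)=n$ satisfies
$\sig(L)\le n^{n-1}$. In case of equality, $T_n=\Fix(n-1)$ up to the names of
the states. Equality is attainable over $\Sig$ exactly when $|\Sig|$ is at least
$1,2,3,4$ for $n=1$, $n=2$, $n=3$, $n\ge4$, respectively.
\end{theorem}
\begin{proof}
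We saw that $T_n\subseteq\Fix(n-1)$, which gives the bound and the case of
equality. By Lemma~\ref{lem:right}, $\min(n,4)$ letters suffice. By
Lemma~\ref{lem:gen}(2) with $S=\Fix(n-1)$, they are necessary.
\qed
\end{proof}

\section{Left Ideals and Suffix-Closed Languages}\label{sec:left}

In this section $M=\{1,\dots,n-1\}$. The \emph{flat order} on $Q_n$ has least
element $0$, and no two states of $M$ are comparable in it. Let $S_n$ be the
semigroup of all transformations that preserve the flat order. It contains
$\Fix(0)$, and a transformation with $0t\ne0$ belongs to it exactly when it is
constant. Thus $|S_n|=\lambda(n)$.

\subsection{Lower Bound}

\begin{definition}[Witness: Left Ideals]\label{def:left}
The letters of $\cW_n$ induce $e=(Q_n\to1)$ and the generators of $\Fix(0)$
given by Lemma~\ref{lem:gen}. There are $\min(n-1,3)+2$ letters.
\end{definition}

\begin{lemma}\label{lem:left}
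This $\cW_n$ is the minimal DFA of a left ideal, and its transition semigroup is
$S_n$.
\end{lemma}
\begin{proof}
The letters lie in $S_n$ and generate it, since $(Q_n\to p)=e\,(1\to p)$. The
constant transformations reach all states, so Remark~\ref{rem:min} applies. An
accepted word $w$ moves $0$ to $n-1$ and hence induces $(Q_n\to n-1)$. So $uw$
is accepted for every word $u$.
\qed
\end{proof}

\subsection{Upper Bound}

\begin{lemma}\label{lem:leftupper}
For a left ideal with $n$ quotients, $T_n\subseteq S_n$ or $|T_n|<\lambda(n)$.
\end{lemma}
\begin{proof}
If $\preceq$ is the flat order, then $T_n\subseteq S_n$. Otherwise two states of
$M$ are comparable, so $n\ge3$, and Lemmas~\ref{lem:count} and~\ref{lem:sum}
give $|T_n|\le B(n,n-1)<\lambda(n)$.
\qed
\end{proof}

\begin{theorem}[Left Ideals and Suffix-Closed Languages]\label{thm:left}
Every left ideal or suffix-closed language $L$ with $\kappa(L)=n$ satisfies
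$\sig(L)\le n^{n-1}+n-1$. In case of equality, $T_n=S_n$ up to the names of the
states. Equality is attainable over $\Sig$ exactly when $|\Sig|$ is at least
$1,3,4,5$ for $n=1$, $n=2$, $n=3$, $n\ge4$, respectively.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:leftupper} gives the bound and the case of equality, and
Lemma~\ref{lem:left} shows that the stated alphabets suffice. It remains to see
that $S_n$ has no smaller generating set.

For $n\ge3$, constant transformations have rank less than $n-1$. By
Lemma~\ref{lem:gen}(2) we need $\min(n-1,3)+1$ generators that fix $0$, and we
also need one that moves $0$. For $n=2$, the semigroup consists of $\one$ and
two constant transformations. Every product equals one of its factors, so all
three are needed.
\qed
\end{proof}

\section{Two-Sided Ideals and Factor-Closed Languages}\label{sec:2sided}

Now let $M=\{1,\dots,n-2\}$. Here the \emph{flat order} has least element $0$
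and greatest element $n-1$, and no two states of $M$ are comparable in it. Let
$S_n$ now be the semigroup of all transformations that preserve this order and
fix $n-1$.

The elements of $S_n$ with $0t=0$ are the $n^{n-2}$ elements of $\Fix(0,n-1)$.
For each $p\in M$, those with $0t=p$ map $M$ arbitrarily into $\{p,n-1\}$, so
there are $2^{n-2}$ of them. The only one with $0t=n-1$ is constant. Thus
$|S_n|=\tau(n)$.

\subsection{Lower Bound}

\begin{definition}[Witness: Two-Sided Ideals]\label{def:2sided}
For $n\ge4$, the letters of $\cW_n$ induce $e=(Q_{n-1}\to1)$ and the generators
of $\Fix(0,n-1)$ given by Lemma~\ref{lem:gen}. There are $\min(n-2,3)+3$
letters. The letters of $\cW_3$ induce $\one$, $a=[1,2,2]$, and $b=[0,0,2]$.
Those of $\cW_2$ induce $\one$ and $[1,1]$.
\end{definition}

\begin{lemma}\label{lem:2sided}
This $\cW_n$ is the minimal DFA of a two-sided ideal, and its transition
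semigroup is $S_n$.
\end{lemma}
\begin{proof}
All letters lie in $S_n$, and for $n=2$ they exhaust it. For $n=3$ the other
three elements are $ab=[0,2,2]$, $ba=[1,1,2]$, and $aa=[2,2,2]$. For $n\ge4$,
let $t\in S_n$ have $0t=p\ne0$, and put $P=\{q\in M\mid qt=n-1\}$. Then
$t=(P\to n-1)\,e\,(1\to p)$, and both outer factors lie in $\Fix(0,n-1)$. So the
letters generate $S_n$.

State $p$ is reached by $(Q_{n-1}\to p)\in S_n$, so Remark~\ref{rem:min}
applies. An accepted word $w$ induces $(Q_n\to n-1)$, and every letter fixes
$n-1$. Hence $uwv$ is accepted for all words $u$ and $v$.
\qed
\end{proof}

\subsection{Upper Bound}

\begin{lemma}\label{lem:2sidedupper}
For a two-sided ideal with $n$ quotients, $T_n\subseteq S_n$ or $|T_n|<\tau(n)$.
\end{lemma}
\begin{proof}
All of $T_n$ fixes $n-1$. If $\preceq$ is the flat order, then
$T_n\subseteq S_n$. Otherwise two states of $M$ are comparable, so $n\ge4$, and
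Lemmas~\ref{lem:count} and~\ref{lem:sum} give $|T_n|\le B(n,n-2)<\tau(n)$.
\qed
\end{proof}

\begin{theorem}[Two-Sided Ideals and Factor-Closed Languages]\label{thm:2sided}
Every two-sided ideal or factor-closed language $L$ with $\kappa(L)=n\ge2$
satisfies $\sig(L)\le n^{n-2}+(n-2)2^{n-2}+1$. In case of equality, $T_n=S_n$ up
to the names of the states. Equality is attainable over $\Sig$ exactly when
$|\Sig|$ is at least $2,3,5,6$ for $n=2$, $n=3$, $n=4$, $n\ge5$, respectively.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:2sided} and~\ref{lem:2sidedupper}, we only have to show that
$S_n$ has no smaller generating set.

For $n\ge4$, the elements of $S_n$ that move $0$ have rank at most $2<n-1$. By
Lemma~\ref{lem:gen}(2) we need $\min(n-2,3)+2$ generators that fix $0$, and we
also need one that moves $0$. For $n\le3$, the identity is the only permutation
in $S_n$, so it must be a generator, and at least one more is needed. For $n=3$
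one more is not enough: together with $\one$ it would generate a commutative
semigroup, whereas $ab\ne ba$.
\qed
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have reproved the three theorems of~\cite{BSY18} for all $n$, including the
uniqueness of the largest semigroups and the least alphabet sizes. For left and
two-sided ideals, the bound and the uniqueness have the same cause: a single
inclusion between quotients, beyond those forced by the type of the ideal,
leaves too few order-preserving transformations.

The count uses nothing about the automaton except its order. It therefore also
shows that a poset of size $n\ge2$ with a least element has at most $\lambda(n)$
order-preserving self-maps, and that if it also has a greatest element, at most
$\tau(n)$ of these maps fix that element. In both cases only the corresponding
flat order attains the bound.

\end{document}
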